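\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}[2]{\operatorname{tr}_{#1}#2}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\diam}{\mathrm{diam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Lelong numbers and blowup of the K\"ahler-Ricci flow]{Lelong numbers and the blowup of the K\"ahler-Ricci flow on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tosatti's theorem that, on a Fano manifold with no K\"ahler-Einstein metric, the potentials of the K\"ahler-Ricci flow and of Aubin's continuity method blow up at almost the maximal rate outside an analytic subvariety, along a sequence of times. The Sobolev inequality, Moser iteration and exponential integrability estimates of the original proof are replaced by the convexity of the mean values of a plurisubharmonic function.
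\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be an $n$-dimensional Fano manifold carrying no K\"ahler-Einstein metric, and fix a K\"ahler metric $\omega_0\in c_1(X)$. There are two classical ways of deforming $\omega_0$ in search of such a metric, and on $X$ both must degenerate. One is the normalized K\"ahler-Ricci flow starting at $\omega_0$,
\begin{equation}\label{flow1}
\frac{\de\omega_t}{\de t}=-\Ric(\omega_t)+\omega_t,
\end{equation}
which exists for all $t\geq 0$ \cite{Ca}. The other is Aubin's continuity method \cite{Au}
\begin{equation}\label{cont1}
\Ric(\ti{\omega}_t)=t\ti{\omega}_t+(1-t)\omega_0,
\end{equation}
whose maximal interval of existence is $[0,R(X))$, where $0<R(X)\leq 1$ \cite{Sz}.

Nadel \cite{Na2} showed that, along a sequence of times, the measures $\ti{\omega}_t^n$ tend weakly to zero off a proper analytic subvariety, and Clarke-Rubinstein \cite{CR} did the same for the flow. Tosatti \cite{To} made the convergence locally uniform by proving a pointwise estimate for the potentials. The purpose of this note is to give a simpler proof of his estimate.

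The statement requires some notation. Let $h_0$ be determined by $\Ric(\omega_0)=\omega_0+\ddbar h_0$ and $\int_Xe^{h_0}\omega_0^n=\int_X\omega_0^n=:V$. We write $\omega_t=\omega_0+\ddbar\vp_t$ and $\ti{\omega}_t=\omega_0+\ddbar\ti{\vp}_t$, where
\begin{equation}\label{ma}
\omega_t^n=e^{h_0-\vp_t+\dot{\vp}_t}\omega_0^n,\qquad \ti{\omega}_t^n=e^{h_0-t\ti{\vp}_t}\omega_0^n,
\end{equation}
and $\vp_0$ is the constant specified in \cite[(2.10)]{PSS}. In the absence of a K\"ahler-Einstein metric $\vp_t$ is unbounded above \cite{PSS}, so there are times $t_i\to\infty$ with
\begin{equation}\label{supt}
\sup_{X\times[0,t_i]}\vp_t=\sup_X\vp_{t_i}\to\infty.
\end{equation}
We fix any such sequence and set $\vp_i=\vp_{t_i}$, $\omega_i=\omega_{t_i}$. For the continuity method $\sup_X\ti{\vp}_t\to\infty$ as $t\to R(X)$ \cite{Ti}, and we define $\ti{\vp}_i,\ti{\omega}_i$ using any fixed sequence $t_i\to R(X)$. As in \cite{To}, these sequences are part of the given data, and we do not record the dependence of constants on them.

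\begin{thm}[Tosatti \cite{To}]\label{main}
After passing to a subsequence, the following holds. For every $\ve>0$ there is a proper nonempty analytic subvariety $S_\ve\subset X$ such that, for each compact $K\subset X\backslash S_\ve$, there is $C=C(K,\ve,\omega_0)$ with
\begin{equation}\label{goal}
-\vp_i(x)+(1-\ve)\sup_X\vp_i\leq C\quad\text{for all }x\in K\text{ and all }i.
\end{equation}
Furthermore $\vp_i\to+\infty$ and $\omega_i^n\to 0$ locally uniformly on $X\backslash S_\ve$. The same statements are true for $\ti{\vp}_i$ and $\ti{\omega}_i$.
\end{thm}

Any subsequence along which $\vp_i-\sup_X\vp_i$ converges in $L^1$ will do. If $\psi$ is the $\omega_0$-plurisubharmonic ($\omega_0$-psh) limit and $\nu(\psi,x)$ is its Lelong number at $x$, then for $\ve<1$ we will take
\begin{equation}\label{set}
S_\ve=\{x\in X\ |\ \nu(\psi,x)\geq \ve/D\},
\end{equation}
with $D$ depending only on $\omega_0$. We will also recover the description of the subvariety by a multiplier ideal sheaf which is given in \cite{To}.

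From \cite{To} we keep the initial observation that $\tr{\omega_0}{\omega_i}$ is at most exponential in $\sup_X\vp_i$, and the idea of working on exponentially small balls. In that paper they are geodesic balls of $\omega_i$. A mean value inequality is proved on them by Moser iteration, using a uniform Sobolev inequality for the metrics $\omega_i$. The resulting integral is bounded by Tian's exponential integrability theorem for sequences of potentials \cite{Ti}, and the subvariety is identified by the semicontinuity theorem of Demailly-Koll\'ar \cite{DK}.

We use Euclidean balls instead, and need none of these tools. On an exponentially small ball, the potential at the center differs from its average by a bounded amount. This average is a convex function of the logarithm of the radius, so its slope is controlled by the slope at one fixed radius, where $L^1$ convergence applies. This already proves \eqref{goal}. Siu's theorem \cite{Si} is needed only to know that the set \eqref{set} is analytic. The convexity is classical, and its use to compare averages at different scales is familiar from the Kiselman-Demailly regularization technique, see e.g.\ \cite{DDG}. Related lower bounds for psh functions, valid outside small exceptional sets, appear in \cite{Ze}.

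The only other proof of Theorem \ref{main} that we know is contained in the work of McCleerey-Tosatti \cite{MT}. It gives the stronger estimate with $\ve=0$, which we do not address, but it rests on the much deeper partial $C^0$ estimates of Sz\'ekelyhidi \cite{Sz2} and Chen-Wang \cite{CW}.

\section{Proof of the main theorem}
We first collect the standard facts that we need. We write $\Delta_\omega=\tr{\omega}{\ddbar}$, and $C$ stands for varying positive constants independent of $t$ and $i$. Along the flow we have, with $C$ depending only on $\omega_0$,
\begin{gather}
|\dot{\vp}_t|\leq C,\label{perelman}\\
\sup_X|\vp_t|\leq C\max\Big(1,\sup_X\vp_t\Big),\label{harnack}\\
\log\tr{\omega_0}{\omega_t}\leq C\Big(1+\sup_{X\times[0,t]}|\vp|\Big).\label{c2}
\end{gather}
These are also the starting point of \cite{To}. The first is Perelman's estimate (see \cite{ST,PSS}). The second is a weak form of the Harnack inequality \cite{Ru}, to which we return at the end of the paper. The third is the second order estimate of Aubin, Yau and Cao \cite{Ya,Ca}. Since its linear dependence on $\vp$ matters, we recall that it comes from the Aubin-Yau inequality
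\begin{equation}\label{ay}
\Delta_\omega\log\tau\geq -B\tr{\omega}{\omega_0}-\tau^{-1}\tr{\omega_0}{\Ric(\omega)},\qquad \tau=\tr{\omega_0}{\omega},
\end{equation}
valid for every K\"ahler metric $\omega$, with $B=B(\omega_0)\geq 0$. For $\omega=\omega_t$ and $Q=\log\tau-(B+1)\vp_t$, this and \eqref{perelman} give $(\de_t-\Delta_\omega)Q\leq C-\tr{\omega}{\omega_0}$. At a maximum of $Q$ on $X\times[0,t]$, either the time is zero and $\tau=n$, or $\tr{\omega}{\omega_0}\leq C$ and $\tau\leq(\tr{\omega}{\omega_0})^{n-1}\omega^n/\omega_0^n\leq Ce^{-\vp}$. In both cases \eqref{c2} follows.

Next, let $v\not\equiv-\infty$ be psh on a domain in $\mathbb{C}^n$, and let $m_v(x,s)$ be its average over the Euclidean ball $B(x,e^s)$. Then $m_v(x,s)$ is convex in $s$, and its slope at $-\infty$ is the Lelong number:
\begin{equation}\label{lelong}
\nu(v,x)=\lim_{s\to-\infty}\big(m_v(x,s+1)-m_v(x,s)\big).
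\end{equation}
Lelong numbers of an $\omega_0$-psh function $\psi$ are defined by adding a local potential for $\omega_0$, and do not depend on the coordinates. Siu's theorem \cite{Si} says that $\{\nu(\psi,\cdot)\geq\delta\}$ is an analytic subset of $X$ for every $\delta>0$. Lastly, the $\omega_0$-psh functions with supremum zero form a compact subset of $L^1(X)$. A reference for this material is \cite{De}.

The following proposition is the main step.

\begin{prop}\label{key}
Let $u_i$ be smooth $\omega_0$-psh functions which converge in $L^1$ to an $\omega_0$-psh function $\psi$, and suppose that
$$\omega_0+\ddbar u_i\leq e^{2L_i}\omega_0$$
for some numbers $L_i\geq 0$. If $\nu(\psi,p)<\delta$, then there are a neighborhood $U$ of $p$ and a constant $C$ such that $u_i\geq-\delta L_i-C$ on $U$ for all $i$.
\end{prop}

\begin{proof}
Take a coordinate ball centered at $p$ on which $\omega_0$ is uniformly equivalent to the Euclidean metric and equals $\ddbar\rho$, with $\rho$ smooth and bounded. The functions $v_i=\rho+u_i$ and $v=\rho+\psi$ are psh there. By \eqref{lelong} we can fix $a$ so negative that $B(p,e^{a+2})$ lies in the chart and
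$$m_v(p,a+1)-m_v(p,a)<\delta.$$
For $s=a$ and $s=a+1$, and for $x$ near $p$, the function $m_v(x,s)$ is continuous in $x$ and $|m_{v_i}(x,s)-m_v(x,s)|\leq C\|u_i-\psi\|_{L^1}\to 0$. Hence there is a neighborhood $U$ of $p$ such that, for all large $i$ and all $x\in U$,
$$m_{v_i}(x,a)\geq -C,\qquad m_{v_i}(x,a+1)-m_{v_i}(x,a)\leq\delta.$$
By convexity, $m_{v_i}(x,\cdot)$ has slope at most $\delta$ on all of $(-\infty,a]$. Therefore
$$m_{v_i}(x,a-L_i)\geq -C-\delta L_i.$$
On the other hand $\ddbar v_i\leq e^{2L_i}\omega_0$, so $z\mapsto v_i(z)-Ce^{2L_i}|z-x|^2$ is superharmonic for the Euclidean Laplacian. Its value at $x$ is thus at least its average over $B(x,e^{a-L_i})$, and so
$$v_i(x)\geq m_{v_i}(x,a-L_i)-Ce^{2a}\geq-\delta L_i-C.$$
Since $\rho$ is bounded, this proves the claim for large $i$. Enlarging $C$ takes care of the finitely many other indices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
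We begin with the flow. Put $M_i=\sup_X\vp_i$ and $u_i=\vp_i-M_i$, and pass to a subsequence such that $M_i\geq 1$ and $u_i$ converges in $L^1$ to an $\omega_0$-psh function $\psi$. We may assume that $\ve<1$, since for $\ve\geq 1$ we can use $S_{1/2}$.

By \eqref{supt} and \eqref{harnack} we have $|\vp|\leq CM_i$ on $X\times[0,t_i]$, so \eqref{c2} gives
\begin{equation}\label{upper}
\omega_i\leq e^{2DM_i}\omega_0,
\end{equation}
where $D>0$ depends only on $\omega_0$. Define $S_\ve$ by \eqref{set}. It is analytic by Siu's theorem, and it is proper because it lies in the null set $\{\psi=-\infty\}$. Given a compact $K\subset X\backslash S_\ve$, apply Proposition \ref{key} at each point of $K$, with $L_i=DM_i$ and $\delta=\ve/D$. Passing to a finite subcover, we get
$$\vp_i-M_i\geq-\ve M_i-C\quad\text{on }K,$$
which is \eqref{goal}. In particular $\vp_i\to+\infty$ uniformly on $K$, and by \eqref{ma} and \eqref{perelman},
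$$\sup_K\frac{\omega_i^n}{\omega_0^n}\leq Ce^{-(1-\ve)M_i}\to 0.$$
If $S_\ve$ were empty we could take $K=X$, contradicting $\int_X\omega_i^n=V$.

For the continuity method we may assume that $t_i\geq R(X)/2$. For $t\geq R(X)/2$ the Harnack inequality \eqref{harnack} holds for $\ti{\vp}_t$ \cite{Ti}. Taking $\omega=\ti{\omega}_t$ in \eqref{ay} and noting that
$$\tau^{-1}\tr{\omega_0}{\Ric(\omega)}=t+(1-t)n/\tau\leq 1+\tr{\omega}{\omega_0},$$
we find $\Delta_\omega(\log\tau-(B+2)\ti{\vp}_t)\geq\tr{\omega}{\omega_0}-C$. The maximum principle gives $\log\tau\leq C(1+\sup_X|\ti{\vp}_t|)$ as before. So \eqref{upper} holds for $\ti{\omega}_i$, with $M_i=\sup_X\ti{\vp}_i$. The rest of the argument is unchanged, except that the bound for the volume form on $K$ becomes $Ce^{-(1-\ve)R(X)M_i/2}$.
\end{proof}

We now compare $S_\ve$, for $\ve<1$, with the subvariety of \cite{To}. Let $\mathcal{I}(\lambda\psi)$ be the sheaf of holomorphic germs $g$ such that $|g|^2e^{-\lambda\psi}$ is locally integrable. It is coherent \cite{Na1}. By Skoda's lemma (\cite{Sk}, see also \cite{De}), $e^{-\lambda\psi}$ is integrable near $x$ if $\lambda\nu(\psi,x)<2$, and is not if $\lambda\nu(\psi,x)\geq 2n$. The zero locus of this sheaf for $\lambda=2nD/\ve$ therefore satisfies
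$$S_\ve\subset V\left(\mathcal{I}\left(\frac{2nD}{\ve}\psi\right)\right)\subset S_{\ve/n}.$$
So the middle set is a proper nonempty subvariety for which Theorem \ref{main} also holds, and this is the form given in \cite{To}.

Finally, we return to the Harnack inequality. Its proof in \cite{Ru}, which follows \cite{Ti}, itself uses a Sobolev inequality and Moser iteration. To show that these are not needed even indirectly, we derive \eqref{harnack} from the maximum principle, by means of the standard Bernstein gradient estimate for the heat equation. (Another Harnack-type estimate for the flow, based on the ABP method, was recently obtained in \cite{Kl}.) From \cite{Ru,Ti} we take only their first step, the inequality
\begin{equation}\label{energy}
\frac{1}{V}\int_X(-\vp_t)\omega_t^n\leq n\sup_X\vp_t+C,
\end{equation}
and the same for $\ti{\vp}_t,\ti{\omega}_t$, which comes from the monotonicity of an energy functional. Note that it forces $\sup_X\vp_t\geq -C$.

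Fix $t$. For $s\geq 0$ put $\chi_s=\omega_{t+s}$ and $w_s=\sup_X\vp_t-\vp_{t+s}$ in the case of the flow. For the continuity method, with $t\geq R(X)/2$, put $\chi_s=\ti{\omega}_t$ and $w_s=\sup_X\ti{\vp}_t-\ti{\vp}_t$ for all $s$. Writing $\Delta=\Delta_{\chi_s}$, in both cases we have $|\de_sw|\leq C$, $\Delta w\geq -n$ and
$$\de_s\chi_s+\Ric(\chi_s)\geq 0,\qquad \de_s(\chi_s^n)\leq C\chi_s^n,\qquad \diam(X,\chi_s)\leq d,$$
with $d$ uniform. Here we use Perelman's scalar curvature and diameter bounds \cite{ST} in the first case, and Myers' theorem in the second.

Let $L=\sup_Xw_0$ be the oscillation of the potential, and solve $\de_sf=\Delta f$ with $f_0=w_0$, so that $0\leq f\leq L$. The Bochner formula gives $(\de_s-\Delta)|\de f|^2\leq 0$, while $(\de_s-\Delta)f^2=-2|\de f|^2$. By the maximum principle $2s|\de f|^2+f^2\leq L^2$, so $f_s$ is $(L/\sqrt{s})$-Lipschitz for $\chi_s$. At time $T=4d^2$ we obtain
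$$\sup_Xf_T\leq \frac{L}{2}+\frac{1}{V}\int_Xf_T\chi_T^n\leq\frac{L}{2}+\frac{e^{CT}}{V}\int_Xw_0\chi_0^n,$$
where the last step uses $\frac{d}{ds}\int_Xf\chi_s^n\leq C\int_Xf\chi_s^n$. Moreover $(\de_s-\Delta)(w-f)\leq C$ gives $w_T\leq f_T+CT$, and $|\de_sw|\leq C$ then gives $L\leq\sup_Xf_T+C$. Absorbing the term $L/2$, we conclude that
$$L\leq C+C\int_Xw_0\chi_0^n.$$
Together with \eqref{energy} this proves \eqref{harnack}, for both $\vp_t$ and $\ti{\vp}_t$.

\end{document}
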